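\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand\mf{\mathfrak}
\newcommand\mc{\mathcal}
\newcommand\C{\mathbb{C}}
\newcommand\bv{\mathbf{v}}
\newcommand\bw{\mathbf{w}}
\newcommand\bs{\mathbf{s}}
\newcommand\RP{\mathbb{R}\mathfrak{P}}
\newcommand\RZ{\mathbb{R}\mathfrak{Z}}
\newcommand\Ltimes{\times^{\mathbb{L}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\diag}{diag}

\title[Iterated derived blow-ups of nested quiver varieties]{Iterated Derived Blow-ups of Nested Quiver Varieties for Arbitrary Dimension Vectors}
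\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A raising and a lowering Hecke correspondence between Nakajima quiver varieties can be composed in two orders. When both have colength one at the same vertex, Zhao identified the blow-ups of the two compositions along their diagonals. We remove the restriction on the colengths. For every quiver and all dimension vectors, the two compositions become isomorphic after explicit sequences of derived blow-ups along quasi-smooth centers. For divided powers at a vertex without loops, we obtain a smooth common blow-up and the exact range in which the singularities are terminal. At vertices with at least two loops, we prove that one of the compositions has canonical singularities for all colengths.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{The main theorem}
Fix a quiver $Q=(I,E)$, possibly with edge loops, and a framing vector $\bw\ne0$. The points of the Nakajima quiver variety $\mf M(\bv)$ are stable framed modules \cite{N1}. For $\bv\le\bv'$, the Hecke correspondence $\mf P(\bv,\bv')$ parametrizes nested pairs $\mc B\subset\mc B'$. Nakajima's description of it as a zero locus gives a quasi-smooth enhancement $\RP(\bv,\bv')$; see Definition \ref{def:hecke}.

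Take any four dimension vectors such that
\[
\alpha:=\bv^1-\bv^0=\bv^2-\bv^{1'}\ge0,\qquad \beta:=\bv^{1'}-\bv^0=\bv^2-\bv^1\ge0 .
\]
We compare the two fiber products
\begin{align*}
\RZ^-&:=\RP(\bv^0,\bv^1)\Ltimes_{\mf M(\bv^0)}\RP(\bv^0,\bv^{1'}),\\
\RZ^+&:=\RP(\bv^1,\bv^2)\Ltimes_{\mf M(\bv^2)}\RP(\bv^{1'},\bv^2).
\end{align*}
Their underlying schemes $\mf Z^-$ and $\mf Z^+$ consist of triples $\mc B^1\supset\mc B^0\subset\mc B^{1'}$ and $\mc B^1\subset\mc B^2\supset\mc B^{1'}$ respectively.

The case $\alpha=\beta=\delta_k$ of a simple root is the main theorem of Zhao \cite[Theorem 1.1]{Z1}. It says that the blow-ups of the two diagonals, derived or classical, are isomorphic to Negu\c{t}'s quadruple moduli space \cite{Ne}. It also gives an inequality of dimensions under which $\mf Z^\pm$ has canonical singularities.

In general the diagonal is replaced by a stratification. The \emph{type} of a point of $\mf Z^+$ is the dimension vector of $\mc B^2/(\mc B^1+\mc B^{1'})$. The type of a point of $\mf Z^-$ is the dimension vector of $(\mc B^1\cap\mc B^{1'})/\mc B^0$, where the intersection means the largest common submodule. Every type $\gamma$ satisfies $0\le\gamma\le\min(\alpha,\beta)$. The two open loci of type $0$ are isomorphic, and we call them $\mf Z^\circ$. We keep $\bv^1,\bv^{1'}$ fixed, so that a quadruple of dimension vectors is determined by $\bv^2$.

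\begin{theorem}\label{thm:main}
Let $n=|\min(\alpha,\beta)|$. There are a quasi-smooth derived scheme $\mf Y(\bv^2)$ and two towers
\[
\RZ^-=\RZ^-_0\leftarrow\cdots\leftarrow\RZ^-_n\cong\mf Y(\bv^2)\cong\RZ^+_n\to\cdots\to\RZ^+_0=\RZ^+
\]
over $\mf M(\bv^1)\times\mf M(\bv^{1'})$ with the following properties.
\begin{enumerate}
\item $\RZ^\pm_{i+1}$ is the derived blow-up of $\RZ_i^\pm$ along the disjoint union, over $0\le\gamma\le\min(\alpha,\beta)$ with $|\gamma|=n-i$, of the quasi-smooth centers
\begin{align*}
\mf C^-_\gamma&=\RP(\bv^0,\bv^0+\gamma)\Ltimes_{\mf M(\bv^0+\gamma)}\mf Y(\bv^2-\gamma),\\
\mf C^+_\gamma&=\mf Y(\bv^2-\gamma)\Ltimes_{\mf M(\bv^2-\gamma)}\RP(\bv^2-\gamma,\bv^2).
\end{align*}
Away from the earlier exceptional divisors, the points of $\mf C_\gamma^\pm$ are the points of type $\gamma$.
\item The virtual codimensions of these centers are
\[
c^-_\gamma=\bw\cdot\gamma-\langle\bv^2-\gamma,\gamma\rangle+\varepsilon_\gamma,\qquad
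c^+_\gamma=\langle\bv^0+\gamma,\gamma\rangle-\bw\cdot\gamma+\varepsilon_\gamma,
\]
where $\varepsilon_\gamma=\delta_{\gamma,\alpha}+\delta_{\gamma,\beta}-1$.
\item The classical iterated blow-ups of $\mf Z^-$ and $\mf Z^+$ along the preimages of these centers are isomorphic. Both equal the schematic closure of $\mf Z^\circ$ in $\pi_0(\mf Y(\bv^2))$.
\end{enumerate}
\end{theorem}

For $\alpha=\beta=\delta_k$ there is one step, its center is the diagonal, and we recover Zhao's isomorphism. For the Jordan quiver with $\bw=1$, the theorem compares fiber products of two-step nested Hilbert schemes of $\mathbb A^2$ of arbitrary colengths. Whenever all $c_\gamma^\pm$ on one side are positive, the vanishing theorem \cite[Theorem 1.9]{Z1} applies at each step. The structure sheaf of $\mf Y(\bv^2)$ then pushes forward to that of $\RZ^\pm$.

\subsection{Smoothness and singularities}
Hecke correspondences of higher colength are often singular, so $\mf Y(\bv^2)$ cannot be expected to be smooth in general. We extend the smoothness and singularity statements of \cite{Z1} in two ranges. Let $g_k$ be the number of loops at $k$.

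If $g_k=0$, the classical correspondences $\mf P(\bv,\bv+a\delta_k)$ are smooth, and they give the divided powers of the Chevalley generators. Let $\RZ^\pm_{\rm sm}$ be the derived fiber products formed from these smooth varieties.

\begin{theorem}\label{thm:noloop}
Let $g_k=0$, $\alpha=a\delta_k$ and $\beta=b\delta_k$ with $a,b\ge1$. Put $\lambda=\bw_k-\frac12\langle\bv^1+\bv^{1'},\delta_k\rangle$.
\begin{enumerate}
\item There is a smooth scheme $\mf Y_{\rm sm}$ which is obtained from each of $\RZ^\pm_{\rm sm}$ by derived blow-ups along smooth centers of virtual codimension $i(i\mp\lambda)$, for $i=\min(a,b),\dots,1$. It is also the corresponding classical iterated blow-up of $\mf Z^\pm$, and $\mf Y_{\rm sm}-\mf Z^\circ$ is a simple normal crossing divisor.
\item If $\mp\lambda\ge0$, then $\mf Z^\pm$ is a local complete intersection with terminal singularities.
\item If $\mp\lambda<0$ and $\mf Z^\circ\neq\emptyset$, then $\mf Z^\pm$ is not normal.
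\end{enumerate}
\end{theorem}

For $a=b=1$, the inequality in (2) is the one under which \cite{Z1} obtains canonical singularities.

For the next statement, let $\Gamma_\alpha$ be the graph on the support of $\alpha$ which has $\alpha_k\alpha_l$ edges for each arrow $k\to l$ of $Q$ with $k\ne l$. A bridge of a graph is an edge lying on no cycle.

\begin{theorem}\label{thm:loops}
Suppose that $g_k\ge2$ on the support of $\alpha+\beta$, and that $\Gamma_\alpha$ and $\Gamma_\beta$ have no bridges. Then $\mf Z^-$ is a local complete intersection with canonical singularities. In particular, this holds for $\alpha=a\delta_k$, $\beta=b\delta_k$ with $g_k\ge2$ and arbitrary $a,b,\bv^0,\bw$.
\end{theorem}

Theorem \ref{thm:main} includes vertices with exactly one loop, but we prove nothing new about the singularities there.

\subsection{Relation with earlier work}
The quadruple space is due to Negu\c{t} \cite{Ne}, and its description as a blow-up to Zhao \cite{Z0,Z1}; see also \cite{Z2}. Jiang and Zong \cite{JZ} recently proved the analogous statement for one-step flag correspondences of derived Grassmannians. These results involve a single blow-up of a diagonal.

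Our towers are modeled on complete collineations \cite{Va,Th}, which Markman \cite{Ma} used to resolve stratified Mukai flops. The new point is that $\RZ^-$ and $\RZ^+$ are given by one dg algebra over the two sides of a Grassmannian flip. Along each tower some matrix entries get divided by exceptional equations, and the two processes end with the same algebra. We use the derived blow-ups of Hekking and Hekking--Khan--Rydh \cite{He,HKR}.

The reduction to Grassmannians in Theorem \ref{thm:noloop} follows an idea of Nakajima \cite[\S11]{N2}; compare Cautis--Kamnitzer--Licata \cite{CKL}. Theorem \ref{thm:loops} is a nested analogue of theorems of Budur \cite{Bu} and Vernet \cite{Ve} on zero fibers of moment maps. Its proof combines Musta\c{t}\u{a}'s jet criterion \cite{Mu}, which they also use, with a degeneration by weights in the spirit of Aizenbud--Avni \cite{AA}.

\subsection{Organization}
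Section \ref{sec:hecke} describes the derived Hecke correspondences, and Section \ref{sec:coll} recalls complete collineations. Theorems \ref{thm:main}, \ref{thm:noloop} and \ref{thm:loops} are proved in Sections \ref{sec:main}, \ref{sec:noloop} and \ref{sec:loops}. The appendix computes derived blow-ups of dg manifolds.

\subsection{Notations}
We work over $\C$. Dimension vectors are ordered componentwise, $\bv<\bv'$ means $\bv\le\bv'$ and $\bv\ne\bv'$, and $|\bv|=\sum_k\bv_k$. The Cartan form is
\[
\langle\bv,\bv'\rangle=2\bv\cdot\bv'-\sum_{(k\to l)\in E}(\bv_k\bv'_l+\bv_l\bv'_k).
\]

Following Crawley-Boevey \cite{CB}, add a vertex $\infty$ and $\bw_k$ arrows $\infty\to k$. Let $\hat I=I\cup\{\infty\}$, and let $H$ be the set of arrows of the double of this quiver, with signs $\epsilon(h)=-\epsilon(\bar h)=\pm1$. For an $I$-graded space $V$, let $\hat V=V\oplus\C$ with $\C$ placed at $\infty$. For graded spaces $P,P'$, let $I(P,P')$ be the space of graded maps, and let $E(P,P')=\bigoplus_{(h:k\to l)\in H}\Hom(P_k,P'_l)$. We write $\{x,y\}=\sum_h\epsilon(h)x_hy_{\bar h}$. Then $\tr\{x,y\}=-\tr\{y,x\}$ if $x$ has even entries.

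A \emph{dg manifold} over a smooth scheme $X$ is a sheaf $(\mc A,\partial)$ of commutative dg $\mc O_X$-algebras which, as a graded algebra, is locally free on finitely many generators of homological degree $\ge0$. It defines a derived scheme $\Spec\mc A$.

\section{Derived Hecke Correspondences}\label{sec:hecke}

\subsection{Stable modules and Nakajima's section}
A framed module is an element $y\in E(\hat V,\hat V)$ with $\{y,y\}=0$. It is \emph{stable} if it has no nonzero submodule inside $V$. At stable modules the moment map is submersive and $G_{\bv}=\prod_kGL(V_k)$ acts freely. The quotient $\mf M(\bv)$ is smooth of dimension $2\bv\cdot\bw-\langle\bv,\bv\rangle$ \cite{N1}. A nonzero morphism between stable modules is nonzero at $\infty$, and hence injective.

Let $\bv<\bv'$. On $\mf M(\bv)\times\mf M(\bv')$ we have the complex
\begin{equation}\label{eq:ext}
I(\hat V,\hat V')\xrightarrow{\ \sigma\ }E(\hat V,\hat V')\xrightarrow{\ \sigma'\ }I(\hat V,\hat V'),
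\end{equation}
with $\sigma(\zeta)=y'\zeta-\zeta y$ and $\sigma'(\theta)=\{y',\theta\}+\{\theta,y\}$. At each point $\sigma$ is injective on $I(V,V')$. The cokernel of $\sigma'$ is dual to $\Hom(\mc B',\mc B)=0$. So $\mc N=\ker\sigma'/\sigma(I(V,V'))$ is a vector bundle.

\begin{definition}\label{def:hecke}
For $\bv<\bv'$, $\RP(\bv,\bv')$ is the derived zero locus of the section $\sigma(1_\infty)$ of $\mc N$. We put $\RP(\bv,\bv)=\mf M(\bv)$.
\end{definition}

For $\bv'=\bv+\delta_k$ this is the smooth Hecke correspondence \cite[\S4]{Z1}. Put $p(\gamma)=1-\frac12\langle\gamma,\gamma\rangle$ for $\gamma\neq0$, and $p(0)=0$. Counting ranks gives
\begin{equation}\label{eq:vdim}
\operatorname{vdim}\RP(\bv,\bv')=\tfrac12\big(\dim\mf M(\bv)+\dim\mf M(\bv')\big)+p(\bv'-\bv).
\end{equation}

\subsection{Families over derived schemes}\label{sec:families}
Let $\Lambda$ be the dg path algebra with arrows $y_h$ $(h\in H)$ in degree $0$, loops $t_k$ $(k\in\hat I)$ in degree $1$, and $\partial t=\{y,y\}$. A family of modules is a $\Lambda$-module whose underlying complex is an $\hat I$-graded vector bundle, trivialized at $\infty$. Since $\Lambda$ is semi-free, we have the following standard descriptions.

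Module structures on a trivial bundle $P$ are maps $\Lambda\to\operatorname{End}P$. They are represented by the dg algebra which is free on the entries of $y$ and $t$. Filtered module structures with a given underlying flag are maps to the parabolic subalgebra, so they are represented by block triangular $y$ and $t$. Morphisms from a module $(P',x,0)$ to $(P,y,t)$ are represented by adjoining the entries of $\zeta\in I(P',P)$, $\theta\in E(P',P)$ and $\kappa\in I(P',P)$, in degrees $0,1,2$, with
\begin{equation}\label{eq:mor}
\partial\theta=y\zeta-\zeta x,\qquad \partial\kappa=t\zeta-\{y,\theta\}-\{\theta,x\}.
\end{equation}
In particular, \eqref{eq:ext} computes $\mathbf R\!\Hom_\Lambda$.

The closed element $\tr t$ gives a map to $\Spec\C[\eta]$, where $\deg\eta=1$. A \emph{normalization} of a family is a null-homotopy of this map. In the dg models, it amounts to deleting the generator $\tr t$. We use three consequences.
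\begin{enumerate}
\item[(N1)] The stack of normalized stable modules is $\mf M(\bv)$, since $t_\infty=-\sum_{k\in I}\tr t_k$ and the moment map is submersive. The stack of all stable modules is $\mf M(\bv)\times\Spec\C[\eta]$. Hence a map to $\mf M(\bv)$ is determined up to homotopy by the underlying family of modules.
\item[(N2)] For $\bv<\bv'$, $\RP(\bv,\bv')$ parametrizes two normalized stable modules and a morphism between them which is $1$ at $\infty$. Indeed, evaluation at $\infty$ maps \eqref{eq:ext} to $\mc O$ with fiber $\mc N[-1]$, and the connecting map is $\sigma(1_\infty)$.
\item[(N3)] The trace is additive on block triangular matrices. So normalizing all graded pieces of a filtered module is equivalent to normalizing any set of subquotients whose classes form a basis of the lattice spanned by those pieces.
\end{enumerate}

\subsection{Stability as injectivity}
Let $F_k$ be the vector space with one coordinate for each path of length at most $L$ from $k\in I$ to $\infty$. Evaluating these paths gives a graded map $J(y):V\to F$. Since $\C[E(\hat V,\hat V)]$ is noetherian, we can choose $L$ so that for all $\bv\le\bv^2$:
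\begin{equation}\label{eq:paths}
\parbox{0.85\textwidth}{the row vector of every path from $I$ to $\infty$ is a combination of the rows of $J(y)$, with coefficients polynomial in $y$.}
\end{equation}
A module $y$ is then stable if and only if $J(y)$ is injective.

\section{Complete Collineations}\label{sec:coll}

This section is a graded form of classical material \cite{Va,Th}. We include it because we need the charts.

\subsection{The two towers}
Let $f:U\to F$ be a map of $I$-graded vector bundles on a smooth scheme $T$. Assume that $f$ is \emph{transversal}, meaning that its matrix defines a smooth map from the bundle of graded frames of $U$ and $F$ to the space of graded matrices. Fix $\bv$ and put $d=|\bv|$. Consider factorizations
\[
f:U\xrightarrow{\ \zeta\ }V\xrightarrow{\ J\ }F,\qquad \operatorname{rank}V=\bv .
\]
Let $X^+(\bv)$ parametrize those with $J$ injective, and $X^-(\bv)$ those with $\zeta$ surjective. Write $V^\pm$ for the tautological bundles.

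All assertions of this section reduce by smooth base change to the case where $f$ is the universal matrix. Then $X^\pm$ are vector bundles over products of Grassmannians, with the entries of $\zeta$, respectively $J$, as fiber coordinates.

We construct smooth schemes $X^+_r$, $0\le r\le d$, starting from $X_0^+=X^+$. Each carries a normal crossing divisor $D_1+\dots+D_r$. Let $u_j$ be a local equation of $D_j$, and put $m_a=u_1\cdots u_a$ and $m_0=1$. Locally on $X_r^+$ there will be homogeneous bases $e_1,\dots,e_d$ of $V^+$, and of $U$, in which
\begin{equation}\label{eq:normal}
\zeta=\diag(m_1,\dots,m_r)\oplus m_r\zeta' .
\end{equation}
In the universal case, the $u_j$ and the entries of the graded matrix $\zeta'$ are part of a coordinate system.

Suppose $X_r^+$ has been constructed. The bundle $V_r^+=\zeta(U)+m_rV^+$ has the basis $m_{\min(a,r)}e_a$, in which $\zeta=\mathrm{id}_r\oplus\zeta'$. So the locus $Z_r^+=\{\zeta'=0\}$ is globally defined and smooth. Let $X_{r+1}^+$ be its blow-up, with exceptional divisor $D_{r+1}$. On a chart where an entry of $\zeta'$ equals $u_{r+1}$, use that entry as a pivot. Gaussian elimination turns $\zeta'$ into $u_{r+1}(1\oplus\zeta'')$, and the entries of $\zeta''$ are again coordinates. This gives \eqref{eq:normal} for $r+1$. Note that it changes the basis of $V^+$ only within the span of $e_{r+1},\dots,e_d$.

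Applying the construction to the transpose of $J$ gives $X_r^-$, $Z_r^-$ and $V_r^-\supset V^-$. For $r=d$ we put $Z_d^\pm=X_d^\pm$. The graded rank decomposes each center as $Z_r^\pm=\bigsqcup_{|\bs|=r}Z_{\bs}^\pm$.

\subsection{The common top and the centers}
\begin{lemma}\label{lem:coll}
\begin{enumerate}
\item We have $X_d^+\cong X_d^-=:\tilde X(\bv)$, compatibly with the $D_j$. On this scheme $V^-=\zeta(U)\subset V^+$.
\item $Z^+_{\bs}$ is the Grassmann bundle over $\tilde X(\bs)$ of subbundles $V^+\subset F$ containing the tautological subbundle $S^+$. Likewise, $Z_{\bs}^-$ is the Grassmann bundle over $\tilde X(\bs)$ of quotients $U\twoheadrightarrow V^-\twoheadrightarrow S^-$.
\end{enumerate}
\end{lemma}
\begin{proof}
On $X_j^\pm$, the minors of size $j+1$ of the tautological map generate $m_1\cdots m_j\cdot m_jI_{Z_j^\pm}$. Consider a morphism to $X^\pm$ along which this map is locally $\diag(m_1,\dots,m_r)\oplus0$, for some nonzerodivisors $u_j$. By the universal property of blow-ups, it lifts step by step to $X_r^\pm$, and it lands in $Z_r^\pm$.

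On $X_d^+$ the quotient $\zeta(U)$ defines a map to $X^-$, which lifts to $X_d^-$ by this observation. The opposite map is constructed dually.

On $Z_{\bs}^+$ the span of $e_1,\dots,e_r$ agrees generically with the image of $\zeta$, so it is a well-defined subbundle $S^+$. The resulting map to $X^+(\bs)$ lifts to $\tilde X(\bs)$. Conversely, the map from the Grassmann bundle to $X^+(\bv)$ lifts to $Z_{\bs}^+$. The case of $Z_{\bs}^-$ is dual.

In each case the two maps are mutually inverse on the dense complement of the $D_j$, and hence everywhere.
\end{proof}

We call a local homogeneous basis $(e_a)$ of $V^+$ on $\tilde X(\bv)$ \emph{adapted} if $(m_ae_a)$ is a basis of $V^-$. The charts of either tower provide adapted bases.

\section{The Common Derived Blow-up}\label{sec:main}

In this section $\bv$ ranges over $\max(\bv^1,\bv^{1'})\le\bv\le\bv^2$. We put $\bv^*=\bv^1+\bv^{1'}-\bv$, and write $\RZ^\pm(\bv)$ for the fiber products attached to $(\bv^*,\bv^1,\bv^{1'},\bv)$.

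\subsection{One dg algebra for both sides}
Let $(\hat U,x)=(\hat U^1,x^1)\oplus(\hat U^{1'},x^{1'})$ be the sum of the tautological modules on $\mf M(\bv^1)\times\mf M(\bv^{1'})$, and put $U=U^1\oplus U^{1'}$. Let $T$ be the open subset of the total space of $I(U,F)$ where the tautological map $f$ is injective on both $U^1$ and $U^{1'}$. We apply Section \ref{sec:coll} to $f$.

The center $Z_{\bs}^\pm$ is empty unless $\bs\ge\max(\bv^1,\bv^{1'})$. So $D_j$ is empty for $j\le r_0:=|\max(\bv^1,\bv^{1'})|$. We call $\nu\in\{1,1'\}$ \emph{dominant} if $\bv^\nu=\max(\bv^1,\bv^{1'})$.

On $X^\pm(\bv)$, write $V=V^\pm$ and extend $\zeta$ by $\zeta_\infty=(1,1)$. Let $\mc A^\pm(\bv)$ be the dg manifold generated by the entries of
\[
\begin{array}{ll}
y\in E(\hat V,\hat V)&\text{in degree }0,\\
t\in I(V,V),\quad\theta\in E(\hat U,\hat V),\quad\rho\in I(V,F)&\text{in degree }1,\\
\kappa\in I(\hat U,\hat V)&\text{in degree }2 .
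\end{array}
\]
We extend $t$ to $\hat V$ by requiring $\tr t=0$. The differential is given by $\partial t=\{y,y\}$, $\partial\rho=J-J(y)$ and \eqref{eq:mor}.

One correction is needed when $\bv=\bv^\nu$. The restriction $\zeta^\nu$ of $\zeta$ to $\hat U^\nu$ is then invertible. Put $\vartheta=\theta^\nu(\zeta^\nu)^{-1}$ and
\begin{equation}\label{eq:chi}
\chi^\nu=\tr\big(\kappa^\nu(\zeta^\nu)^{-1}\big)+\tfrac12\tr\{\vartheta,\vartheta\}.
\end{equation}
By \eqref{eq:mor}, the differentials of the two summands are $\tr t-\tr\{\partial\vartheta,\vartheta\}$ and $\tr\{\partial\vartheta,\vartheta\}$. Hence $\partial\chi^\nu=\tr t=0$. We may use $\chi^\nu$ as a free generator in place of $\kappa^\nu_\infty$. Whenever $\bv=\bv^\nu$, we redefine $\mc A^\pm(\bv)$ to be the quotient by $\chi^\nu$.

\begin{lemma}\label{lem:model}
We have $\Spec\mc A^\pm(\bv)\cong\RZ^\pm(\bv)$.
\end{lemma}
\begin{proof}
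Suppose first that $\bv\ne\bv^1,\bv^{1'}$. Use the same generators on the quotient by $G_{\bv}$ of the space of all pairs $(\zeta,J)$. The variables $J$ and $\rho$ cancel. By Section \ref{sec:families}, we obtain the stack of normalized modules $\mc B$ with a morphism $\zeta:\mc B^1\oplus\mc B^{1'}\to\mc B$ equal to $(1,1)$ at $\infty$. On its classical truncation we have $J=J(y)$ and $f|_{U^\nu}=J(x^\nu)$, so it lies over $T$.

The open locus where $J$ is injective is the locus where $\mc B$ is stable. By (N2) this is $\RZ^+(\bv)$.

Where $\zeta$ is surjective, giving $\mc B$ is equivalent to giving the kernel $\mc B^0$, trivialized at $\infty$ by $(1,-1)$. This kernel is stable. By (N3), a normalization of $\mc B$ is equivalent to one of $\mc B^0$. After changing the sign of $\mc B^0\to\mc B^{1'}$, (N2) identifies this locus with $\RZ^-(\bv)$.

Now let $\bv=\bv^\nu$. Then $X^+=X^-$, and both $\RZ^\pm(\bv)$ equal the derived Hecke correspondence between $\bv^1$ and $\bv^{1'}$. The stack above is a fiber product over $\mf M(\bv)$ of two stacks of morphisms. In the factor with index $\nu$, identify $V$ with $U^\nu$ by $\zeta^\nu$. Then $y$ cancels against $\theta^\nu$, and $t$ cancels against $(\kappa^\nu_k)_{k\in I}$. Only the closed generator $\chi^\nu$ remains. Deleting it turns this factor into $\RP(\bv,\bv)=\mf M(\bv)$, as required.
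\end{proof}

Under these identifications, the type of a point is $\bv$ minus the graded rank of $f$.

\subsection{The towers}
Given a homogeneous basis of $V$, each entry $z$ of $y,t,\theta,\rho,\kappa$ has a row index $a$ and a column index $b$ in $\{0,\dots,d\}$. Here $0$ stands for every basis vector which does not belong to $V$. Write $z^\pm$ for the entry with respect to the basis of $V^\pm$ in a chart of $X_r^\pm$. We replace the diagonal entries of $t$ by the partial traces
\[
\tau_j=t_{jj}+\dots+t_{dd},\qquad 1\le j\le d .
\]
For dominant $\nu$ and near the preimage of $Z^\pm_{r_0}$, we define $\chi^\nu$ by \eqref{eq:chi}, using only the rows $0,\dots,r_0$ of $\zeta^\nu,\theta^\nu,\kappa^\nu$.

\begin{proposition}\label{prop:tower}
There are dg manifolds $\mc A_r^\pm$ over $X_r^\pm$, with $\mc A_0^\pm=\mc A^\pm(\bv)$, which have the following local free generators.
\begin{enumerate}
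\item[(a)] For each entry $z$ other than a diagonal entry of $t$, the element
\[
z^+\Big/\prod_{b<j\le\min(a,r)}u_j\quad\text{on the $+$ side},\qquad
z^-\Big/\prod_{a<j\le\min(b,r)}u_j\quad\text{on the $-$ side}.
\]
\item[(b)] The elements $\tau_j/u_j$ for $j\le r$, and $\tau_j$ for $j>r$.
\item[(c)] For $r>r_0$ and dominant $\nu$, the element $\chi^\nu/u_{r_0+1}$ replaces $\kappa^\nu_\infty$ near $D_{r_0+1}$. If $\bv=\bv^\nu$, then $\kappa_\infty^\nu$ is omitted.
\end{enumerate}
For $r<d$, $\Spec\mc A^\pm_{r+1}$ is the derived blow-up of $\Spec\mc A_r^\pm$ along a dg ideal $\mc I_r^\pm$. This ideal is generated by:
\begin{itemize}
\item the ideal of $Z_r^\pm$ and the element $\tau_{r+1}$;
\item the generators \textup{(a)} with $b\le r<a$ on the $+$ side, and with $a\le r<b$ on the $-$ side;
\item the $\chi^\nu$ for dominant $\nu$, if $r=r_0$.
\end{itemize}
\end{proposition}
\begin{proof}
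Suppose $\mc A_r^\pm$ is given. We first check that $\mc I_r^\pm$ is a well-defined dg ideal.

Away from $D_1\cup\dots\cup D_r$, it has an intrinsic description. On the $+$ side it says that $\zeta$ has a rank $r$ image $S$, that $y,t$ preserve $\hat S$, that $\theta,\kappa$ take values in $\hat S$, and that $\tr_{V/S}t=0$. On the $-$ side it says that $J$ has a kernel $K$ of corank $r$, that $y,t$ preserve $K$, that $\rho|_K=0$, and that $\tr_Kt=0$. For $r=r_0$ it also imposes the vanishing of \eqref{eq:chi} for the data induced on $\hat S$, respectively $\hat V/K$. The formulas for $\partial$ show that these conditions are preserved by $\partial$.

The quotient $\mc A_r^\pm/\mc I_r^\pm$ is locally free over $\mc O_{Z_r^\pm}$, where the $u_j$ with $j\le r$ are nonzerodivisors. So $\mc I_r^\pm$ consists of the sections which lie in the intrinsic ideal away from the $D_j$. It is therefore globally defined and stable under $\partial$.

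Next we verify the hypothesis of Lemma \ref{lem:blowup}. Let $\mc J$ be the ideal of the degree zero part of $\mc A_r^\pm$ generated by $I_{Z_r^\pm}$ and by the differentials of the degree one elements of $\mc I_r^\pm$. We must show that the entries of $y$ which generate $\mc I_r^\pm$ lie in $\mc J$. We compute in the basis of $V_r^\pm$. All entries in this basis belong to $\mc A_r^\pm$, and those in the relevant off-diagonal block are exactly the listed generators of $\mc I_r^\pm$.

On the $+$ side we have $\zeta=\mathrm{id}_r\oplus\zeta'$. For $b\le r<a$, formula \eqref{eq:mor} gives $\partial\theta_{ab}\equiv y_{ab}$ modulo the entries of $\zeta'$. Here, for $b=0$, we use a column of $\hat U$ at $\infty$. So $y_{ab}\in\mc J$.

On the $-$ side we have $J=\mathrm{id}_r\oplus J'$. The columns $b>r$ of $J(y)=J-\partial\rho$ vanish modulo $\mc J$. By \eqref{eq:paths}, the same is true for every path to $\infty$. Paths of length one give $y_{0b}\in\mc J$. For an arrow $h$ with target in $I$ and $b>r$, we get
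\[
0\equiv(J(y)y_h)_{\bullet b}\equiv\sum_{1\le a\le r}(J-\partial\rho)_{\bullet a}(y_h)_{ab}\equiv\sum_{1\le a\le r}J_{\bullet a}(y_h)_{ab}\pmod{\mc J}.
\]
The last step holds because $\rho_{\bullet a}(y_h)_{ab}\in\mc I_r^-$. Hence $(y_h)_{ab}\in\mc J$ for $a\le r<b$.

By Lemma \ref{lem:blowup}, the derived blow-up is the dg manifold over $X_{r+1}^\pm$ obtained by dividing the free generators lying in $\mc I_r^\pm$ by $u_{r+1}$. This gives (a), (b), (c) for $r+1$.

Finally, passing to a chart of $X_{r+1}^\pm$ changes the basis only among $e_{r+1},\dots,e_d$. Such a change fixes $\tau_1,\dots,\tau_{r+1}$ and the $\chi^\nu$, and it acts by an invertible linear substitution on the other generators.
\end{proof}

\subsection{The two towers meet}
\begin{proposition}\label{prop:meet}
On $\tilde X(\bv)$ we have $\mc A_d^+=\mc A_d^-$. Its generators can be computed in any adapted basis, also after smooth base change.
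\end{proposition}
\begin{proof}
Both algebras embed into their common restriction to the complement of the $D_j$, where $V^-=V^+$. In an adapted basis we have $z^-=m_a^{-1}m_bz^+$. So on both sides the generator (a) for $r=d$ is
\[
z^+\quad\text{if }a\le b,\qquad z^-\quad\text{if }a\ge b .
\]
The diagonal entries agree, and hence so do the $\tau_j$. The $\chi^\nu$ agree because $m_1,\dots,m_{r_0}$ are units and \eqref{eq:chi} is invariant under change of basis. Thus the two lists of generators coincide in any one adapted basis.

It remains to show that the algebra they generate does not depend on that basis. Let $\mc A'$ be the subalgebra generated by the pull-backs of $\mc A^+(\bv)$ and $\mc A^-(\bv)$. It is intrinsic, and our algebra is $\mc A'[\tau_j/u_j,\chi^\nu/u_{r_0+1}]$.

Let $S_j\subset V^+|_{D_j}$ be the span of $e_1,\dots,e_{j-1}$. It is intrinsic, since it equals the image of $V^-$ on a dense open subset of $D_j$. The entries $z^+$ with $b<j\le a$ lie in $u_j\mc A'$, and so do the rows $a\ge j$ of $\zeta$. Modulo $u_j\mc A'$, the element $\tau_j$ is therefore the trace of $t$ on $V^+/S_j$. In the same way, modulo $u_{r_0+1}\mc A'$, the element $\chi^\nu$ is \eqref{eq:chi} for the data induced on $\hat S_{r_0+1}$. These classes are intrinsic, which proves the claim.
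\end{proof}

We define $\mf Y(\bv)=\Spec\mc A_d^\pm$. By Lemma \ref{lem:model} it maps to $\mf M(\bv)$ and to $\mf M(\bv^*)$.

\subsection{The centers}
\begin{proposition}\label{prop:centers}
Let $\max(\bv^1,\bv^{1'})\le\bs<\bv$ and $r=|\bs|$. The part of $\Spec(\mc A_r^\pm/\mc I_r^\pm)$ over $Z_{\bs}^\pm$ is
\[
\mf Y(\bs)\Ltimes_{\mf M(\bs)}\RP(\bs,\bv)\quad\text{for }+,\qquad
\RP(\bv^*,\bs^*)\Ltimes_{\mf M(\bs^*)}\mf Y(\bs)\quad\text{for }- .
\]
\end{proposition}
\begin{proof}
By Lemma \ref{lem:coll}, $Z_{\bs}^\pm$ is a Grassmann bundle over $\tilde X(\bs)$. In the quotient we have $\tau_j=t_{jj}+\dots+t_{rr}$ for $j\le r$. So the generators (a) with $a,b\le r$, the generators (b) with $j\le r$, and the generators (c) are precisely those of $\mf Y(\bs)$. This includes the case $\bs=\bv^\nu$, where $\chi^\nu$ has been deleted.

These local identifications glue and respect $\partial$, because they do so away from the $D_j$. The remaining generators carry no denominators. They are the entries with $b>r$ on the $+$ side and with $a>r$ on the $-$ side, subject to $\tau_{r+1}=0$.

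\emph{The $+$ side.} The generators $y,t,\rho$ define a dg manifold over the Grassmannian of subspaces $S\subset F$, which is $\mf M(\bs)$ by (N1). Over the variety of flags $S\subset V\subset F$, use the same generators, with $y,t$ preserving $\hat S$ and $\tr_{V/S}t=0$. By (N2) and (N3) this gives $\RP(\bs,\bv)$.

The forgetful map between these models is smooth on the bases and adjoins free generators. So its strict pull-back to $\mf Y(\bs)$ computes the derived pull-back. By the list of generators above, this pull-back is the center.

\emph{The $-$ side.} Let $\mc Q(\bs)$ be the dg manifold with generators $y,t,\theta,\kappa$ over the relative Grassmannian of quotients $U\twoheadrightarrow S$. Let $\mc Q(\bs,\bv)$ be its analogue over the flags $U\twoheadrightarrow V\twoheadrightarrow S$, with $y,t$ preserving $K=\ker(V\to S)$ and $\tr_Kt=0$. As before, the center is
\[
\mc Q(\bs,\bv)\Ltimes_{\mc Q(\bs)}\mf Y(\bs).
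\]
Now $\mc Q(\bs,\bv)$ parametrizes two successive normalized quotients of $\mc B^1\oplus\mc B^{1'}$. Their kernels are nested stable modules of dimensions $\bv^*<\bs^*$. By (N3) we may normalize the kernels instead of the quotients. Then (N2) gives
\[
\mc Q(\bs,\bv)\cong\RP(\bv^*,\bs^*)\Ltimes_{\mf M(\bs^*)}\mc Q(\bs).
\]
It remains to see that $\mf Y(\bs)\to\mc Q(\bs)\to\mf M(\bs^*)$ is the map defined earlier. If $\bs\ne\bv^1,\bv^{1'}$, this holds by the construction in Lemma \ref{lem:model}. If $\bs=\bv^\nu$, the kernel projects isomorphically onto the other summand of $\mc B^1\oplus\mc B^{1'}$, and we conclude by (N1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $\bv=\bv^2$, so that $d=r_0+n$, and put $\RZ_i^\pm=\Spec\mc A_{r_0+i}^\pm$. Lemma \ref{lem:model} and Propositions \ref{prop:tower}--\ref{prop:centers}, with $\bs=\bv^2-\gamma$, give the towers and the centers.

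The derived blow-up of a quasi-smooth derived scheme along a quasi-smooth center is quasi-smooth of the same virtual dimension (\cite[Theorem 1.8]{Z1}, \cite{Z2}). By induction on $\bv^2$, all the centers and all the $\RZ_i^\pm$ are therefore quasi-smooth. This proves (1).

By \eqref{eq:vdim},
\[
\operatorname{vdim}\mf Y(\bv^2)=\tfrac12\big(\dim\mf M(\bv^1)+\dim\mf M(\bv^{1'})\big)+p(\alpha)+p(\beta).
\]
Put
\begin{align*}
q&=p(\alpha)+p(\beta)-p(\alpha-\gamma)-p(\beta-\gamma)-p(\gamma)\\
&=\varepsilon_\gamma-\langle\alpha+\beta,\gamma\rangle+\tfrac32\langle\gamma,\gamma\rangle .
\end{align*}
Then (1) and \eqref{eq:vdim} give
\begin{align*}
c_\gamma^-&=q+\tfrac12\big(\dim\mf M(\bv^0+\gamma)-\dim\mf M(\bv^0)\big),\\
c_\gamma^+&=q+\tfrac12\big(\dim\mf M(\bv^2-\gamma)-\dim\mf M(\bv^2)\big),
\end{align*}
which expand to (2).

The classical blow-up is the schematic closure of the complement of the center in the truncation of the derived blow-up (see \cite{HKR} and \cite[Appendix C]{Z1}). Also, the strict transform of a closed subscheme is its blow-up along the induced center. Applying these facts at each step gives (3).
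\end{proof}

\section{Divided Powers at a Vertex without Loops}\label{sec:noloop}

We prove Theorem \ref{thm:noloop}. Write $v^j=\bv^j_k$.

\subsection{Reduction to Grassmannians}
Let $\C^N=\bigoplus_{(h:k\to l)\in H}\hat V_l$. Then $\lambda=N-v^1-v^{1'}=N-v^0-v^2$. With suitable signs, the arrows at $k$ form maps $V_k\xrightarrow{\,p\,}\C^N\xrightarrow{\,q\,}V_k$, and the equation at $k$ is $qp=0$. Put $\Xi=pq$, and let $z$ denote the remaining arrows.

We regard $(z,\Xi)$ as a representation of a quiver with vertex set $\hat I-\{k\}$, and call it stable if it has no nonzero subrepresentation vanishing at $\infty$. The original module is stable if and only if $p$ is injective and $(z,\Xi)$ is stable. Indeed, a subrepresentation of $(z,\Xi)$ extends to a submodule by adding its image under $q$.

The equations at $l\in I-\{k\}$ have the form $\mu'(z,\Xi)=0$. Here $\mu'_l$ is the moment map of $z$ minus the sum of the diagonal blocks of $\Xi$ belonging to $l$. Let $\mc S$ be the scheme of stable solutions, and let $G'=\prod_{l\ne k}GL(V_l)$.

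Thus each $\mf M(\bv^j)$ is the pull-back of $[T^*Gr(v^j,N)/GL_N]$ along
\[
[\mc S/G']\to[\mf{gl}_N/GL_N].
\]
The same holds for the Hecke correspondences, because the morphisms they parametrize are invertible away from $k$.

We claim that this map is smooth. It suffices to show that $(g,z,\Xi)\mapsto(\mu',g\Xi g^{-1})$ is submersive at stable points with $g=1$. Let $(\xi,\xi')\in\mf g'\oplus\mf{gl}_N$ annihilate the image of the differential. Varying $z$ shows that $\xi$ commutes with $z$. Varying $\Xi$ shows that $\xi'$ is the action of $\xi$ on $\C^N$. Varying $g$ gives $[\xi',\Xi]=0$. So $\xi$ is an endomorphism of $(z,\Xi)$ which vanishes at $\infty$. By stability $\xi=0$, and then $\xi'=0$.

All constructions below are $GL_N$-equivariant over $\mf{gl}_N$. It is therefore enough to prove (1) and (2) for cotangent bundles of Grassmannians.

\subsection{The smooth common blow-up}
Let $T=Gr(v^1,N)\times Gr(v^{1'},N)$. The sum map $f:U=V^1\oplus V^{1'}\to\C^N$ is transversal. Apply Section \ref{sec:coll} with $d=v^2$. Then $X^+$ parametrizes subspaces $V^2=V^+\supset V^1+V^{1'}$. The scheme $X^-$ parametrizes subspaces $V^0\subset V^1\cap V^{1'}$, with $V^-=U/V^0$. Only the centers with $1\le i:=v^2-r\le\min(a,b)$ can be nonempty.

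The Hecke correspondence of a flag $V\subset V'$ is the vector bundle $\Hom(\C^N/V',V)$ over the flag variety. Taking derived fiber products gives the following descriptions:
\begin{itemize}
\item $\RZ^-_{\rm sm}$ is the derived zero locus of $\Xi J\in\Hom(V^-,V^0)$, on the bundle of all $\Xi\in\Hom(\C^N,V^0)$ over $X^-$;
\item $\RZ^+_{\rm sm}$ is the derived zero locus of $\zeta\Xi\in\Hom(\C^N/V^2,V^+)$, on the bundle of all $\Xi\in\Hom(\C^N/V^2,U)$ over $X^+$.
\end{itemize}
Define the $r$th space of each tower by the same formula over $X_r^\pm$, with $V_r^\pm$ in place of $V^\pm$. Over $Z_r^\pm$ the map $J$, respectively $\zeta$, has constant rank. Its classical locus of solutions $\Xi$ is therefore a vector bundle over $Z_r^\pm$, and we take this smooth scheme as the center.

In a chart, the ideal of the center is generated by $I_{Z_r^\pm}$ and by the Koszul generators attached to the last $i$ basis vectors of $V_r^\pm$. By Lemma \ref{lem:blowup}, its derived blow-up is the next space of the tower.

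The codimension of $Z_r^-$ is $i(N-r)$, and there are $iv^0$ such Koszul generators. So the virtual codimension on the $-$ side is $i(i+\lambda)$. On the $+$ side it is $i(v^1+v^{1'}-r)-i(N-v^2)=i(i-\lambda)$.

For $r=d$ we have $V_d^-=V^2$ and $V_d^+=U/V^0$. Both towers thus end with the vector bundle
\[
\mf Y_{\rm sm}=\Hom(\C^N/V^2,V^0)\quad\text{over }\tilde X .
\]
The complement of $\mf Z^\circ$ is the preimage of $\sum D_j$. In particular $\mf Z^\circ$ is schematically dense, so $\mf Y_{\rm sm}$ is also the classical iterated blow-up. This proves (1).

\subsection{Singularities}
We treat $\mf Z^-$; the argument for $\mf Z^+$ is its transpose.

Let $\lambda\ge0$. The stratum of type $i\delta_k$ has dimension $\operatorname{vdim}-i(i+\lambda)$. So $\RZ^-_{\rm sm}$ is a classical local complete intersection, and the smooth open set $\mf Z^\circ$ is dense.

A stratum is a divisor only if $i=1$ and $\lambda=0$. Near this stratum the equations reduce to $\Xi'\psi=0$, for a matrix $\Xi'$ of size $v^0\times(v^0+1)$ and a column $\psi$ whose entries are independent coordinates. The stratum is $\psi=0$, and the equations are transverse where $\Xi'$ is surjective. Hence $\mf Z^-$ is smooth in codimension one, and so it is normal.

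At each step, the canonical class of the ambient bundle gains $(i(N-r)-1)D_{r+1}$, and the determinant of the bundle of equations loses $iv^0D_{r+1}$. By adjunction,
\[
K_{\mf Y_{\rm sm}/\mf Z^-}=\sum_i\big(i(i+\lambda)-1\big)D_{v^2-i+1}.
\]
All coefficients are positive except for $i=1$, $\lambda=0$. In that case the divisor is irreducible and dominates a divisor of $\mf Z^-$, so it is not exceptional. This proves (2).

For (3) we return to the quiver $Q$, and let $\lambda<0$. A point of $\mf Z^\circ$ gives modules $\mc B^0\subset\mc B^2$. Varying $\mc B^1$ and $\mc B^{1'}$ between them gives a family $Gr(a,a+b)\times Gr(b,a+b)$. It lies in the closure of $\mf Z^\circ$ and contains a point of type $\delta_k$. The stratum of that type is smooth of dimension $\dim\mf Z^\circ-(1+\lambda)\ge\dim\mf Z^\circ$. So near this point it is not contained in the closure of $\mf Z^\circ$. At least two irreducible components of $\mf Z^-$ meet there, which proves (3). \qed

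\section{Vertices with at Least Two Loops}\label{sec:loops}

\subsection{Jet schemes}
We use two known results.

By Musta\c{t}\u{a} \cite{Mu}, a local complete intersection of dimension $e$ has rational singularities if, for all $m\ge1$, the $m$-jets based at singular points form a set of dimension less than $(m+1)e$. The case $m=1$ of this condition forces the singular locus to have codimension at least two, so no reducedness assumption is needed.

By Elkik \cite{El}, for a flat morphism the points at which the fiber has rational singularities form an open set. The source has rational singularities if the base and the fibers do. Recall also that Gorenstein rational singularities are canonical.

\begin{lemma}\label{lem:jets}
Let $Y\subset\mathbb A^{c+e}$ be defined by $c$ homogeneous quadrics. Suppose that, for some weights on the coordinates, the lowest weight part of each quadric is a product of two coordinates, and that no coordinate occurs twice in these products. Call the other coordinates \emph{unused}. Then the $m$-jets of $Y$ at whose base point $\ell$ given unused coordinates vanish form a set of dimension at most $(m+1)e-\ell$. In particular, $Y$ is a complete intersection.
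\end{lemma}
\begin{proof}
Give each jet coordinate the weight of the corresponding coordinate. The homogeneous ideal in question degenerates to an ideal containing the jet equations of the $c$ products and the $\ell$ given coordinates. The $m$-jets of $\{xy=0\}\subset\mathbb A^2$ have dimension $m+1$, and the bound follows.
\end{proof}

\subsection{A commutator map with three blocks}
Let $\mc E$ be the algebra of endomorphisms of a vector space $A'\oplus V^0\oplus A$ which preserve $V^0$, $V^0\oplus A$ and $A'\oplus V^0$. Let $\mc E^\circ\subset\mc E$ be the subspace where all three diagonal blocks are traceless. Blocks of size zero are allowed.

\begin{proposition}\label{prop:frs}
For $g\ge2$, the map $\mu=\sum_{i=1}^g[X^i,Y^i]:\mc E^{2g}\to\mc E^\circ$ is flat, and its fibers are complete intersections with rational singularities.
\end{proposition}

The case of a single block is Budur's theorem \cite{Bu}.

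\begin{proof}
By homogeneity and openness, it suffices to treat the zero fiber. Put $e=2g\dim\mc E-\dim\mc E^\circ$.

Number a basis in the order $A',V^0,A$. The positions $(a,b)$ occurring in $\mc E$ are those with $a\in V^0$, or with $a,b$ in the same block. We call them \emph{allowed}. If $(a,b)$ is allowed and $c$ lies between $a$ and $b$, then $(a,c)$ and $(c,b)$ are allowed.

As equations we take the $\mu_{ab}$ for allowed positions with $a\ne b$, together with the partial traces $\sum_{c\ge a}\mu_{cc}$ inside each block, where $a$ is not the first index of the block.

\emph{Step 1: weights.} Put $s_1=1$ and $s_2=\frac12$. For $i=1,2$, give $X^i_{ab}$ the weight $(b-a+s_i)^2$ and $Y^i_{ab}$ the weight $(b-a-s_i)^2$. Give the variables with $i\ge3$ a very large weight. We call $b-a$ the displacement of $(a,b)$.

Consider a monomial in an equation of displacement $\delta$, whose factors $X^i$ and $Y^i$ have displacements $p$ and $q$. Then $p+q=\delta$. Its weight is at least $\delta^2/2$, with equality exactly when
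\begin{equation}\label{eq:pq}
p=\delta/2-s_i,\qquad q=\delta/2+s_i .
\end{equation}
This forces $i=1$ for even $\delta$, and $i=2$ for odd $\delta$. For $\delta\neq0$, both $a+p$ and $a+q$ lie between $a$ and $b$. So the lowest part of $\mu_{ab}$ is
\begin{equation}\label{eq:low}
X^i_{a,a+p}Y^i_{a+p,b}-Y^i_{a,a+q}X^i_{a+q,b}.
\end{equation}
The lowest part of the partial trace starting at $a$ is $X^1_{a,a-1}Y^1_{a-1,a}$. By \eqref{eq:pq}, lowest parts with different $\delta$ have no variable in common.

For $\delta=\pm1$, the expressions \eqref{eq:low} are
\[
(X^2_{aa}-X^2_{a+1,a+1})Y^2_{a,a+1}\qquad\text{and}\qquad X^2_{a+1,a}(Y^2_{aa}-Y^2_{a+1,a+1}).
\]
The diagonal entries of $X^2$ and $Y^2$ all have the same weight, so we may include these differences among our coordinates.

For each $\delta$ with $|\delta|\ge2$, perturb the weights of its variables by small multiples $\eta_X$, $\eta_Y$ of their row indices. The weights of the two terms of \eqref{eq:low} then differ by $\eta_Yp-\eta_Xq$, independently of $a$. We can thus select the first term for all $a$ if $\delta<0$, and the second if $\delta>0$. Now Lemma \ref{lem:jets} applies.

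\emph{Step 2: the singular locus.} The three diagonal blocks are modules over the free algebra on the $X^i,Y^i$. The differential of $\mu$ is block triangular. The cokernels of its diagonal pieces are dual to the endomorphisms of the blocks modulo scalars, and to $\Hom(V^0,A)$ and $\Hom(V^0,A')$. So at a singular point, either some block has a nonzero proper submodule, or $V^0\ne0$ is isomorphic to $A$ or to $A'$.

\emph{Step 3: a block with a submodule.} Suppose that the block $V^0$ or $A$ has a submodule of dimension $l$. Relabel its indices as $1,\dots,n$, where $0<l<n$. If the submodule is spanned by the first $l$ basis vectors, then $Y^i_{cb}=0$ for $b\le l<c$.

For $i=1,2$, such a variable can be used only by the equation $\mu_{ab}$ with $a=2c-b+2s_i$. If $2c\ge n+l$, then $a>n$, and there is no such allowed position. More than half of the indices $c\in\{l+1,\dots,n\}$ satisfy this inequality. So more than $l(n-l)$ unused coordinates vanish.

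Moving the submodule by conjugation adds at most $l(n-l)$ to the dimension. By Lemma \ref{lem:jets}, the jets based in this locus have dimension less than $(m+1)e$. For the block $A'$, use the last $l$ basis vectors and the variables $X^i_{cb}$ with $c<b$. The count is the mirror image of the one above.

\emph{Step 4: isomorphic blocks.} If $V^0\cong A\neq0$, the linear form $\tr_{V^0}Y^2-\tr_AY^2$ vanishes. All the differences $Y^2_{aa}-Y^2_{a+1,a+1}$ used in Step 1 vanish on the projector onto $A$, while this form does not. So it can be chosen as an unused coordinate. The jets based in this locus again have dimension less than $(m+1)e$. If $V^0\cong A'$, use $X^2$ in the same way.

Musta\c{t}\u{a}'s criterion completes the proof.
\end{proof}

For an oriented graph $\Gamma$, let $Y_\Gamma$ be the scheme of tuples $(p_e,q_e)$, indexed by the edges, for which $\sum_ep_eq_e\cdot e$ is a cycle. The next fact is known from the study of toric moment maps; see \cite{Wy,Ve}. We include a short proof.

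\begin{lemma}\label{lem:graph}
If $\Gamma$ has no bridges, then $Y_\Gamma$ is a complete intersection with rational singularities.
\end{lemma}
\begin{proof}
Choose a spanning forest. The equations express $p_eq_e$, for each edge $e$ of the forest, as a combination of the products for the other edges. So Lemma \ref{lem:jets} applies, and the coordinates of the other edges are unused. At a singular point some $p_e$ vanishes. Since $e$ is not a bridge, some spanning forest avoids it. Now apply Musta\c{t}\u{a}'s criterion.
\end{proof}

\subsection{Proof of Theorem \ref{thm:loops}}
Let $A$ and $A'$ be graded spaces of dimensions $\alpha$ and $\beta$. Consider the scheme of module structures on $A'\oplus\hat V^0\oplus A$ which preserve $\hat V^0$, $\hat V^0\oplus A$ and $A'\oplus\hat V^0$. Its open subset where these three submodules are stable is a principal bundle over $\mf Z^-$. It suffices to study this open subset.

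Let $\Sigma$ be the support of $\alpha+\beta$, and let $z$ denote all arrows except the loops at $\Sigma$. The equation at $\infty$ follows from the others by taking the trace. At $k\in\Sigma$, the equation reads $\mu_k=\phi_k(z)$ in $\mc E_k$. Here $\mu_k$ is the map of Proposition \ref{prop:frs} for the loops at $k$.

Let $Y$ be the scheme of those $z$ which satisfy the equations at $I-\Sigma$, and for which $\phi_k(z)\in\mc E_k^\circ$ for all $k\in\Sigma$. Our scheme is the pull-back of $\prod_k\mu_k$ to $Y$. So it is flat over $Y$, and its fibers are complete intersections with rational singularities.

The equations of $Y$ fall into three groups, in disjoint sets of variables. The traces on the $A_k$ define $Y_{\Gamma_\alpha}$, and the traces on the $A'_k$ define $Y_{\Gamma_\beta}$. The equations at $I-\Sigma$ and the traces on the nonzero $V^0_k$ are independent components of the moment map of $\mc B^0$. Their differentials are independent because $\mc B^0$ is stable.

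Near the relevant points, $Y$ is thus the product of $Y_{\Gamma_\alpha}\times Y_{\Gamma_\beta}$ with a smooth scheme. The theorem follows from Lemma \ref{lem:graph} and Elkik's theorem. \qed

\appendix
\section{Derived Blow-ups of dg Manifolds}

Let $\mc A\to\mc A'$ define a closed embedding of affine derived schemes. Its extended Rees algebra $\mc R$ is the graded $\C[u]$-algebra, with $u$ of weight $-1$, which represents the following functor \cite{He,HKR}. A $\C[u]$-algebra $C$ is sent to the space of maps of arrows from $(\mc A\to\mc A')$ to $(C\to C/u)$, where the quotient is derived. The derived blow-up is $\operatorname{Proj}\mc R_{\ge0}$. It is covered by the spectra of the weight zero parts of $\mc R[g^{-1}]$, where $g$ runs over generators of the weight one part of $\pi_0\mc R$.

The following lemma is a variant of the computations for finite quotients in \cite{HRS} and \cite[Appendix C]{Z1}.

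\begin{lemma}\label{lem:blowup}
Let $\mc A$ be a dg manifold over $X$, and let $Z\subset X$ be a smooth closed subscheme. Let $\mc I$ be a dg ideal which is locally generated by $I_Z$ and by some members $z_i$ of a system of free generators. Assume that, in homological degree zero,
\[
\mc I_0=I_Z\mc A_0+\partial\mc I_1 .
\]
Then the derived blow-up along $\Spec(\mc A/\mc I)$ is a dg manifold over $Bl_ZX$. It is obtained from the pull-back of $\mc A$ by replacing each $z_i$ with $z_i/u$, where $u$ is a local equation of the exceptional divisor.
\end{lemma}
\begin{proof}
The universal property gives a natural graded map $\mc R\to\mc A[u,\mc Iu^{-1}]$. We show locally that it is an equivalence.

For the regular embedding $\mc O_X\to\mc O_Z$ this is known \cite{HKR}. Let $z$ be a closed free variable of any degree. The arrow $\C[z]\to\C[z]$ has Rees algebra $\C[u,z]$. The arrow $\C[z]\to\C$ has Rees algebra $\C[u,z/u]$, because the fiber of $C\to C/u$ is $C$.

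The arrow $\mc A\to\mc A/\mc I$ is built from $\mc O_X\to\mc O_Z$ by attaching the generators in order of degree. Each attachment is a pushout involving one of these two kinds of arrows. For the $z_i$, this uses $\partial z_i\in\mc I$. The Rees algebra preserves pushouts by its universal property. Hence $\mc R$ is obtained from $\mc O_X[u,I_Zu^{-1}]$ by freely attaching the $z_i/u$ and the remaining generators. This is $\mc A[u,\mc Iu^{-1}]$.

The weight one part of $\pi_0\mc R$ is $\mc I_0/\partial\mc I_1$. By assumption it is generated by $I_Z$. So the derived blow-up is covered by the spectra of the algebras $\mc A[\mc I/g]$ for $g\in I_Z$. These lie over the standard charts of $Bl_ZX$ and have the stated generators.
\end{proof}

\end{document}
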